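# Log Smooth Varieties, Their Smoothings, and the Standard Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gap between projective log smooth varieties over the standard log point and special fibres of actual degenerations. To an algebraic vanishing class on an ample divisor we attach explicit log smooth varieties, whose weight–monodromy property is decided by the self-intersection of the class. It follows that K. Kato's logarithmic weight–monodromy conjecture implies the Hodge standard conjecture and the equality of homological and numerical equivalence for all smooth hypersurfaces in characteristic $p$. For hypersurfaces of degree prime to $p$, it also implies the semisimplicity of Frobenius. We then give an obstruction to smoothing which survives alterations. It yields (1) a log smooth threefold, in any characteristic, which no degeneration dominates, and (2) a semistable $p$-adic scheme whose special fibre is dominated by no degeneration in characteristic $p$.

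## 1. Introduction

A $d$-semistable normal crossing variety is log smooth over the standard log point, and its smoothings are governed by the log smooth deformation functor of Kawamata–Namikawa [KN] and F. Kato [FK]. Smoothings need not exist [PP]. Nevertheless, a projective log smooth variety is expected to have the cohomological properties of a degeneration. The principal open instance is K. Kato's conjecture that its log étale cohomology has the weight–monodromy property ([Nk], [KNU, §2]). This contains Deligne's weight–monodromy conjecture for projective varieties over $p$-adic fields.

The property is known for varieties which can be smoothed in equal characteristic ([De], [It]). In mixed characteristic, the known cases include surfaces [RZ] and complete intersections in toric varieties [Sc]. Two ways of going further suggest themselves. One may try to prove Kato's conjecture directly on the log variety. Or one may try to alter the log variety until it can be smoothed in equal characteristic. This paper determines a cost of the first approach, and shows that the second fails in general.

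Our main result, Theorem 3.2, converts the sign of the self-intersection of an algebraic cycle into the weight–monodromy property of certain log smooth varieties without triple points. Consequently (Corollary 3.3), Kato's conjecture implies:

- the Hodge standard conjecture, and the equality of homological and numerical equivalence, for every smooth hypersurface in characteristic $p$;
- the same statements for all products of smooth hypersurfaces of degrees prime to $p$;
- the semisimplicity of Frobenius for smooth hypersurfaces of degree prime to $p$ over finite fields.

The implications known to us run the other way. M. Saito [Sa] deduced weight–monodromy from the standard conjectures. Kato, Nakayama and Usui [KNU] deduced it from a log Tate conjecture together with semisimplicity and duality hypotheses. We do not prove any of these conjectures, and we do not know whether Corollary 3.3 extends to all smooth projective varieties.

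For the second approach, we show that a degeneration with morphisms to curves of genus at least two determines an algebraic matroid (Theorem 6.2). This gives two unconditional examples.

1. **A threefold which no alteration makes smoothable** (§8). Over every algebraically closed field there is a projective $d$-semistable threefold which is dominated by no degeneration, in equal or mixed characteristic.

2. **A special fibre confined to mixed characteristic** (§9). For every $p$ there is a projective strictly semistable scheme over a $p$-adic integer ring whose special fibre is dominated by no degeneration in characteristic $p$.

These are counterparts, for smoothing, of van Dobben de Bruyn's variety which is dominated by no liftable variety [vD]. Matroids were used to obstruct the lifting of a fixed variety in [AZ].

Section 2 fixes the terminology. The main theorem and its corollary are stated in section 3 and proved in sections 4 and 5. Section 6 formulates the obstruction to smoothing, and section 7 establishes it. Sections 8 and 9 contain the examples.

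**Convention.** The field $k$ is algebraically closed, and $\ell$ is a fixed prime invertible in $k$. Cohomology has coefficients in $\mathbf Q_\ell$, and Tate twists are omitted. An *algebraic class* is a $\mathbf Q$-linear combination of cycle classes.

## 2. Semistable log varieties

**Definition 2.1.** A *semistable log variety* is a connected projective simple normal crossing variety over $k$ with a log structure of semistable type over the standard log point.

Such a log structure exists if and only if the variety is $d$-semistable ([KN], [FK, Theorem 11.2]). When there are no triple points, this means that the two normal bundles of each component of the double locus are dual to each other [Fr].

**Definition 2.2.** A *degeneration in characteristic $c$* is the special fibre of a flat proper scheme with geometrically irreducible generic fibre, over a discrete valuation ring whose residue field is $k$ and whose fraction field has characteristic $c$. A scheme $Y'$ *dominates* $Y$ if there is a surjective $k$-morphism $Y'_{\rm red}\to Y$.

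The relation with deformation theory is as follows. The log smooth deformation functor of a semistable log variety $Y$ has a hull, which is an algebra over $\Lambda[[t]]$ for a coefficient ring $\Lambda$ [FK, §8]. Suppose that the hull has a point with $t\neq0$, with values in a complete discrete valuation ring with residue field $k$. If an ample line bundle lifts along this point, then $Y$ is a degeneration by Grothendieck's existence theorem.

Write $H^q_{\log}(Y)$ for the geometric log étale cohomology of $Y$. It has a monodromy operator $N$ and a weight filtration $W$. The filtration comes from the weight spectral sequence, which degenerates at $E_2$ ([RZ], [Ny], [Nk]). We say that $H^q_{\log}(Y)$ *satisfies weight–monodromy* if
$$N^i:\operatorname{Gr}^W_{q+i}H^q_{\log}(Y)\longrightarrow \operatorname{Gr}^W_{q-i}H^q_{\log}(Y)$$
is bijective for all $i\ge0$.

**Lemma 2.3.** *Let $Y$ be a semistable log variety of dimension $2m+1$ without triple points. Let $\widetilde Y$ be its normalization, $D$ its double locus, and*
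$$\rho:H^{2m}(\widetilde Y)\longrightarrow H^{2m}(D)$$
*the difference of the two restriction maps. Then $H^{2m+1}_{\log}(Y)$ satisfies weight–monodromy if and only if the intersection form of $D$ is nondegenerate on $\operatorname{Im}\rho$.*

*Proof.* The weight spectral sequence has three columns. The extreme graded pieces of $H^{2m+1}_{\log}(Y)$ are
$$\operatorname{Gr}^W_{2m+2}=\operatorname{Ker}\bigl(\gamma:H^{2m}(D)\to H^{2m+2}(\widetilde Y)\bigr),\qquad \operatorname{Gr}^W_{2m}=\operatorname{Coker}\rho ,$$
where $\gamma$ is the signed Gysin map. Up to sign, $N$ is induced by the identity of $H^{2m}(D)$, and $\gamma$ is the transpose of $\rho$. Thus $N$ is, up to sign, the natural map
$$(\operatorname{Im}\rho)^\perp\longrightarrow H^{2m}(D)/\operatorname{Im}\rho .$$
The two sides have the same dimension, and the kernel is the radical of $\operatorname{Im}\rho$. $\square$

## 3. Weight–monodromy and the standard conjectures

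**Conjecture 3.1** (K. Kato; see [Nk], [KNU, §2]). *For every semistable log variety $Y$ over $\overline{\mathbf F}_p$ and every $q$, the space $H^q_{\log}(Y)$ satisfies weight–monodromy.*

Let $i:X\hookrightarrow A$ be a smooth ample divisor of dimension $n\geq1$ in a smooth projective variety. Its *vanishing cohomology* is
$$V(X)=\operatorname{Ker}\bigl(i_*:H^n(X)\to H^{n+2}(A)\bigr)=\bigl(i^*H^n(A)\bigr)^\perp .$$
For a hypersurface in projective space, this is the primitive middle cohomology.

**Theorem 3.2.** *Let $A$ be a smooth projective variety of dimension $2m+1\geq3$ over $k$, let $X\subset A$ be a smooth ample divisor, and let $\zeta_0\in V(X)$ be a nonzero algebraic class. Then $\zeta_0$ has a nonzero rational multiple $\zeta$, with $\zeta^2\in\mathbf Z$, which has the following property.*

*For every integer $j\geq0$ there is a semistable log variety $Y_j$ of dimension $2m+1$, with $j+2$ components and no triple points, such that $H^{2m+1}_{\log}(Y_j)$ satisfies weight–monodromy if and only if*
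$$2(-1)^m\zeta^2+j\neq0 .$$

**Corollary 3.3.** *Assume Conjecture 3.1 for the middle cohomology of varieties without triple points, and let $k$ have characteristic $p$. Then the following hold.*

1. *For $X\subset A$ as in Theorem 3.2, we have $(-1)^m\zeta^2>0$ for every nonzero algebraic class $\zeta\in V(X)$. In particular, on every smooth hypersurface in projective space, the Hodge standard conjecture holds and homological equivalence equals numerical equivalence.*
2. *On every product of smooth hypersurfaces of positive dimensions and of degrees prime to $p$, homological equivalence equals numerical equivalence, and the Hodge standard conjecture holds for the Segre polarization.*
3. *Frobenius acts semisimply on the cohomology of every smooth hypersurface of degree prime to $p$ over a finite field of characteristic $p$.*

**Remark 3.4.** Conversely, the inequality in 1 implies weight–monodromy for the middle cohomology of all the $Y_j$. For this class of varieties the two statements are therefore equivalent.

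The variety $Y_j$ is built from a hypersurface with many nodes. We attach a quadric at $j$ of the nodes and merely resolve the others. Global obstructions may prevent an actual family from treating the nodes independently in this way, but a log structure is subject to no such restriction.

## 4. The proof of Theorem 3.2

Put $L=\mathcal O_A(X)$ and $h=c_1(L)$, and let $f\in H^0(A,L)$ define $X$. We use two facts which hold in every characteristic.

**(T)** Suppose that a finite-dimensional space of sections of a vector bundle on a smooth variety surjects onto the $1$-jets at every point. Then its general member is transverse to the zero section. For a bundle of homomorphisms, it is transverse to all the rank strata. This is the usual dimension count in the jet bundle.

**(L)** (Deligne; see [Kz, §3.4].) Let $U$ be a smooth variety and $\varphi:U\to\mathbf P^r$ a quasi-finite morphism. For a general hyperplane $H$, the map $H^i(U)\to H^i(\varphi^{-1}H)$ is bijective for $i<\dim U-1$.

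Step 1 is Kleiman's smoothing of cycles [Kl]. Nodal hypersurfaces containing a given cycle were used by Thomas [Th], and the cohomology of hypersurfaces containing a given subvariety was studied in [OS].

**Step 1.** *There are a nonzero multiple $\zeta$ of $\zeta_0$ and a smooth connected subvariety $Z\subset X$ of dimension $m$ such that*
$$[Z]=\zeta+c\,h^m,\qquad c\in\mathbf Z. \tag{1}$$

We may assume that $\zeta_0$ is the class of an integral cycle. Every subvariety of codimension $m$ in $X$ is a component of a complete intersection of divisors in powers of $L$. Hence $\zeta_0$ is congruent modulo $\mathbf Zh^m$ to the class of an effective cycle $\sum n_iZ_i$.

Let $\mathcal F=\bigoplus\mathcal O_{Z_i}^{\oplus n_i}$. Its Chern classes vanish in degrees $1,\dots,m-1$, and
$$c_m(\mathcal F)=\pm(m-1)!\sum n_i[Z_i].$$
The same holds for every twist of $\mathcal F$. Resolve $\mathcal F$ by sums of powers of $L$ until the syzygy $G$ is locally free. After adding trivial summands, we may assume that its rank $r$ is at least $m$. After twisting by a high power of $L$, we may assume that $G$ is ample and that its sections generate $1$-jets. Then
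$$c_m(G)\equiv\pm(m-1)!\,\zeta_0 \pmod{\mathbf Zh^m}.$$

Let $Z$ be the locus where $r-m+1$ general sections of $G$ are dependent. The next rank stratum has codimension $2m+2>\dim X$. By (T), $Z$ is smooth of codimension $m$ and has class $c_m(G)$. This class is nonzero, because $V(X)\cap i^*H^{2m}(A)=0$ by hard Lefschetz.

It remains to prove connectedness. The variety $Z$ is the image of the zero locus $S$ of a section of the ample bundle $G\boxtimes\mathcal O(1)$ on $B=X\times\mathbf P^{r-m}$. The complement of the corresponding ample divisor in the projectivized bundle is affine, and is an $\mathbf A^{r-1}$-bundle over $B\setminus S$. So $H^i(B\setminus S)=0$ for $i\geq\dim B+r$. Since $\dim B=m+r>r$, duality gives $H^1_c(B\setminus S)=0$. Hence $S$ and $Z$ are connected.

This proves (1). Since $\zeta$ is the class of an integral cycle, $\zeta^2\in\mathbf Z$.

**Step 2.** *A nodal hypersurface.*

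Let $\pi:P=\mathbf P(\mathcal O\oplus L)\to A$. It has disjoint sections $A_0$ and $A_\infty$, with normal bundles $L^{-1}$ and $L$. Let $w$ and $v$ be their respective equations. Put
$$C=\pi^{-1}(Z),\qquad U=P\setminus(C\cup A_0).$$
The variety $C$ is smooth and connected, and has both dimension and codimension $m+1$. For $e\gg0$, consider the linear system of sections
$$F=\lambda f\,v^{e-1}+\sum_{a=2}^{e}g_a\,w^{a-1}v^{e-a},\qquad \lambda\in k,\quad g_a\in H^0(A,\mathcal I_Z\otimes L^a), \tag{2}$$
of $\mathcal D=\mathcal O_P(eA_\infty-A_0)$. All of them vanish on $C$.

After multiplication by $w$, the members with $\lambda=0$ are exactly the sections of $\mathcal O(eA_\infty)$ which vanish on $C$ and vanish doubly on $A_0$. Now $\mathcal O(A_\infty)$ is the pull-back of an ample bundle on the projective cone obtained by contracting $A_0$. By Serre's theorem on this cone, for $e\gg0$ the system (2) has the following properties:

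- it defines an immersion of $U$;
- the normal derivatives of its members generate the $1$-jets of $N^\vee_{C/P}\otimes\mathcal D$ at every point of $C\setminus A_0$.

Let $M=\{F=0\}$ be a general member. By Bertini's theorems, $M\cap U$ is smooth and irreducible. Since $F|_{A_0}=\lambda f$ with $\lambda\ne0$, the variety $M$ is smooth along $M\cap A_0=X$. The normal bundle of $X$ in $M$ is $L^{-1}|_X$.

The singular points of $M$ on $C$ are the zeros of the normal derivative of $F$. By (T) they are finite in number and reduced. Near such a point write
$$F=x_0y_0+\dots+x_my_m ,$$
where the $x_a$ generate the ideal of $C$. Reducedness says that the $y_a$ restrict to parameters on $C$. So $(x,y)$ is a system of parameters on $P$, and the point is an ordinary double point.

The number of these points is
$$\nu=\deg c_{m+1}(N^\vee_{C/P}\otimes\mathcal D)=(h^m\cdot Z)\,e^{m+1}+O(e^m).$$
We take $e$ so large that $\nu\geq j$.

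Let $\widetilde M\to M$ be the blow-up of all the nodes. It is a smooth irreducible projective variety. The exceptional divisors $Q_1,\dots,Q_\nu$ are smooth quadrics of dimension $2m$, disjoint from $X$, with normal bundle $\mathcal O(-1)$. The strict transform $\widetilde C$ has codimension $m$. It meets $X$ transversally in $Z$, and it meets $Q_a$ transversally in a maximal linear subspace $\Pi_a$.

**Step 3.** *The space $H^{2m}(\widetilde M)$ is spanned by $\pi^*H^{2m}(A)$, by $[\widetilde C]$, and by the Gysin images of $H^{2m-2}(X)$ and the $H^{2m-2}(Q_a)$.*

The variety $U$ is a line bundle over $A\setminus Z$, and $Z$ has codimension $m+1$ in $A$. Together with (L), this gives
$$H^{2m}(A)\cong H^{2m}(A\setminus Z)\cong H^{2m}(U)\cong H^{2m}(M\cap U).$$
Let $M^\circ=\widetilde M\setminus(X\cup\bigcup Q_a)$. We have the Gysin sequence
$$H^0(\widetilde C\cap M^\circ)\longrightarrow H^{2m}(M^\circ)\longrightarrow H^{2m}(M\cap U).$$
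As $\widetilde C\cap M^\circ$ is connected, $H^{2m}(M^\circ)$ is spanned by the restrictions of $\pi^*H^{2m}(A)$ and $[\widetilde C]$. The Gysin sequence of the smooth divisor $\widetilde M\setminus M^\circ$ now proves the claim.

**Step 4.** *The variety $Y_j$.*

For $1\leq a\leq j$, let $Q_a^+$ be the quadric $x_0y_0+\dots+x_my_m=z^2$. It is smooth in every characteristic and has $Q_a$ as a hyperplane section. Glue $A$ to $\widetilde M$ along $X$, and glue $Q_a^+$ to $\widetilde M$ along $Q_a$:
$$Y_j=\widetilde M\cup A\cup Q_1^+\cup\dots\cup Q_j^+ .$$
This is a simple normal crossing variety without triple points. Its double locus is $D=X\sqcup Q_1\sqcup\dots\sqcup Q_j$. The two normal bundles are $L^{-1}$ and $L$ along $X$, and $\mathcal O(-1)$ and $\mathcal O(1)$ along $Q_a$. Thus $Y_j$ is $d$-semistable.

The bundle $\mathcal O(A_\infty)\otimes\pi^*L$ is ample on $P$. For $b\gg0$, the pull-back of its $b$-th power, twisted by $-\sum_{a=1}^{\nu}Q_a$, is ample on $\widetilde M$. This bundle restricts to $L^b$ on $X$ and to $\mathcal O(1)$ on each $Q_a$. It therefore glues with $L^b$ on $A$ and with $\mathcal O(1)$ on the $Q_a^+$. So $Y_j$ is projective, and is a semistable log variety.

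**Step 5.** *The monodromy of $Y_j$.*

Let $h_a$ be the hyperplane class of $Q_a$. The components other than $\widetilde M$ contribute to $\operatorname{Im}\rho$ the subspace
$$T=i^*H^{2m}(A)\oplus\bigoplus_{a=1}^j\mathbf Q_\ell\,h_a^m .$$
The intersection form is nondegenerate on $T$, by hard Lefschetz for $A$ [De].

Consider the generators of Step 3. A class $\pi^*\alpha$ restricts to $i^*\alpha$ on $X$ and to zero on the $Q_a$. The Gysin image of $H^{2m-2}(X)$ restricts into $h\cdot H^{2m-2}(X)$, which lies in $i^*H^{2m}(A)$ by weak Lefschetz. The Gysin image of $H^{2m-2}(Q_a)$ restricts to multiples of $h_a^m$ if $a\le j$, and to zero otherwise. So all these generators restrict into $T$.

Finally, $[\widetilde C]$ restricts to $([Z],[\Pi_1],\dots,[\Pi_j])$. Let $\Pi_a'$ belong to the other ruling of $Q_a$, and put $\delta_a=[\Pi_a]-[\Pi'_a]$. Then
$$[\Pi_a]=\tfrac12(h_a^m+\delta_a),\qquad \delta_a\cdot h_a^m=0,\qquad \delta_a^2=2(-1)^m .$$
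By (1), we obtain an orthogonal decomposition
$$\operatorname{Im}\rho=T\oplus\mathbf Q_\ell\,u,\qquad u=\bigl(\zeta,\tfrac12\delta_1,\dots,\tfrac12\delta_j\bigr).$$
Here $u\neq0$ because $\zeta\neq0$. So $\operatorname{Im}\rho$ is nondegenerate exactly when
$$u^2=\zeta^2+(-1)^m\,j/2$$
is nonzero. Lemma 2.3 completes the proof. $\square$

## 5. The proof of Corollary 3.3

A semistable log variety without triple points over $k$ spreads out over a finitely generated $\mathbf F_p$-algebra, together with an ample bundle and the dualities of the normal bundles. We may assume that all strata are smooth over the base. By smooth and proper base change, the criterion of Lemma 2.3 holds on all geometric fibres or on none. So our assumption over $\overline{\mathbf F}_p$ also holds over $k$.

**Proof of 1.** Suppose that $\zeta_0\neq0$ and $(-1)^m\zeta_0^2\leq0$. Take $\zeta$ as in Theorem 3.2. Then $j=-2(-1)^m\zeta^2$ is a nonnegative integer, and $Y_j$ violates weight–monodromy. This proves the inequality.

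For a hypersurface $X$ of dimension $n$, we have an orthogonal decomposition
$$H^*(X)=V(X)\oplus\mathbf Q_\ell[h]/(h^{n+1}), \tag{3}$$
where $h$ now denotes the hyperplane class. The projectors are algebraic, and $h\cdot V(X)=0$. The algebraic classes in the second summand are the rational polynomials in $h$. The remaining assertions of 1 follow. $\square$

For products we use the join construction of Shioda and Katsura [SK]. Let $X_1=\{f_1=0\}$ and $X_2=\{f_2=0\}$ be smooth hypersurfaces of dimensions $n_1,n_2\geq1$ and of the same degree $d$, prime to $p$. By Euler's identity,
$$X_1*X_2=\{f_1(x)=f_2(y)\}\subset\mathbf P^{n_1+n_2+3}$$
is smooth.

**Lemma 5.1.** *There is an algebraic correspondence $\theta:V(X_1)\otimes V(X_2)\to V(X_1*X_2)$ such that*
$$\theta(\alpha)\cdot\theta(\beta)=-d\,\alpha\cdot\beta .$$
*In particular, $\theta$ is injective.*

*Proof.* Let $\sigma:\widetilde X\to X_1*X_2$ be the blow-up of the two linear sections $\{y=0\}$ and $\{x=0\}$. Writing points as $(sx:ty)$, we see that $\widetilde X$ is the divisor
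$$s^df_1(x)=t^df_2(y)$$
in a $\mathbf P^1$-bundle over $\mathbf P^{n_1+1}\times\mathbf P^{n_2+1}$. The exceptional divisors are
$$E_1=\{t=0\}\cong X_1\times\mathbf P^{n_2+1},\qquad E_2=\{s=0\}\cong\mathbf P^{n_1+1}\times X_2 .$$
Let $q:J\to X_1\times X_2$ be the restriction of the $\mathbf P^1$-bundle. It is a smooth divisor $\iota:J\hookrightarrow\widetilde X$. The divisor of $f_1(x)$ on $\widetilde X$ is $J+dE_1$. Hence the normal bundle of $J$ has degree $-d$ on the fibres of $q$.

The classes $\tilde\alpha=\iota_*q^*\alpha$ therefore satisfy $\tilde\alpha\cdot\tilde\beta=-d\,\alpha\cdot\beta$. The restriction of $\tilde\alpha$ to $E_1$ is the Gysin image of $\alpha$ under $X_1\times X_2\hookrightarrow X_1\times\mathbf P^{n_2+1}$, which is zero. The same holds on $E_2$. By the blow-up formula, $\tilde\alpha=\sigma^*\theta(\alpha)$, where $\theta(\alpha)=\sigma_*\tilde\alpha$.

Finally, $\sigma^*h=h_1+E_2$, where $h_1$ is the hyperplane class of $\mathbf P^{n_1+1}$. Both summands annihilate $\tilde\alpha$, so $\theta(\alpha)$ is primitive. Injectivity follows because the form on $V(X_1)\otimes V(X_2)$ is nondegenerate. $\square$

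**Proof of 2.** Let $X_1,\dots,X_r$ be the factors. We claim that
$$(-1)^a\alpha^2>0\quad\text{for every nonzero algebraic }\alpha\in\bigotimes_{i\in I}V(X_i),\qquad 2a=\sum_{i\in I}\dim X_i , \tag{4}$$
for every subset $I$.

Choose coordinates so that $X_i$ is transverse to all coordinate strata. Its inverse image under the map raising the coordinates to a power prime to $p$ is then a smooth hypersurface. Pull-back is injective, preserves vanishing cohomology, and multiplies the form by a positive integer. So we may assume that all the degrees are equal.

Each application of Lemma 5.1 removes one factor, raises $a$ by one, and multiplies $\alpha^2$ by $-d$. Thus (4) reduces to 1.

By (3), the space of algebraic classes on $\prod X_i$ is an orthogonal sum $\bigoplus_I\mathcal A_I\otimes S_I$. Here $\mathcal A_I$ is the space of algebraic classes in $\bigotimes_{i\in I}V(X_i)$, and $S_I$ is the $\mathbf Q$-algebra generated by the hyperplane classes of the remaining factors. The Segre class acts only on $S_I$.

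Up to a positive scalar in the pairing, $S_I$ is the cohomology of a product of projective spaces. It satisfies Poincaré duality and the Hodge–Riemann relations. Together with (4), this proves both assertions. $\square$

**Proof of 3.** Let $X$ be such a hypersurface over $\mathbf F_q$. We may assume that $n=\dim X\geq1$. The characteristic polynomial of the Frobenius $\Phi$ on $H^*(X_{\overline{\mathbf F}_q})$ has rational coefficients. So its nilpotent part $\Phi_{\rm nil}$ is a rational polynomial in $\Phi$, and is given by an algebraic class $\alpha$ on $X\times X$.

Frobenius is semisimple on the second summand of (3). Hence $\alpha\in V(X)\otimes V(X)$. The transpose $\Phi^t=q^n\Phi^{-1}$ commutes with $\Phi$, so $\Phi_{\rm nil}\Phi_{\rm nil}^t$ is nilpotent. Therefore
$$\alpha^2=\pm\operatorname{Tr}(\Phi_{\rm nil}\Phi_{\rm nil}^t)=0 .$$
By (4), $\alpha=0$. $\square$

## 6. An obstruction which survives alterations

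Let $E$ be a finite set. A matroid on $E$ is *algebraic in characteristic $c$* if there are a field $K$ of characteristic $c$ and elements $(x_e)_{e\in E}$ of an extension field, such that $I\subset E$ is independent exactly when $(x_e)_{e\in I}$ is algebraically independent over $K$.

**Definition 6.1.** Let $Y$ be a proper $k$-scheme with morphisms $g_e:Y_{\rm red}\to B_e$ $(e\in E)$ to smooth connected projective curves. We put
$$\mathcal I(Y)=\Bigl\{I\subset E\ \Bigm|\ Y_{\rm red}\to\prod_{e\in I}B_e\text{ is surjective}\Bigr\}.$$

If $Y'$ dominates $Y$ and is given the composite morphisms, then $\mathcal I(Y')=\mathcal I(Y)$.

**Theorem 6.2.** *Suppose that every $B_e$ has genus at least two, and that $Y$ is dominated by a degeneration in characteristic $c$. Then $\mathcal I(Y)$ is the family of independent sets of a matroid which is algebraic in characteristic $c$.*

No assumption is made that the $g_e$ extend to the family. Morphisms to curves of higher genus were used in this way in [vD], by means of the Siu–Beauville theorem. We need to allow singular special fibres and generic fibres of positive characteristic, so we give a direct proof. The use of torsion characters follows Beauville [Be].

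## 7. The proof of Theorem 6.2

Complete the discrete valuation ring and apply de Jong's theorem [dJ, Theorem 6.5]. Since domination preserves $\mathcal I$, we may assume that $Y$ is the special fibre of a projective strictly semistable scheme $\mathcal Y$ over a complete discrete valuation ring. The fraction field $K$ has characteristic $c$, and $\mathcal Y_K$ is geometrically connected.

Multiplying by projective lines if necessary, we may assume that $n=\dim Y\geq2$. A constant $g_e$ gives a loop of the matroid, which is represented by $x_e=0$. So we may assume that every $g_e$ is nonconstant.

Finite étale covers of $Y$ lift uniquely to $\mathcal Y$. A connected cover is again strictly semistable. Its generic fibre is geometrically connected, and has a $K$-point by Hensel's lemma.

Fix an ample bundle $H$ on $\mathcal Y$, and put $f_e=g_e^*\mathcal O(\text{point})$. We map $H^*(Y)$ to $H^*(\mathcal Y_{\bar K})$ by specialization. This map respects cup products. It also respects the degree, if the degree on $Y$ is the sum over the components.

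**Lemma 7.1.** *Fix $e$. After replacing $\mathcal Y$ by a connected finite étale cover, there is a nonconstant morphism $a:\mathcal Y_K\to A$ to an abelian variety over $K$ such that*
$$c_1(f_e)\cup a^*H^1(A_{\bar K})=0\quad\text{in }H^3(\mathcal Y_{\bar K}).$$

*Proof.* We drop the index $e$ and use coefficients in $\overline{\mathbf Q}_\ell$. Some curve in $Y$ dominates $B$, so the image of $\pi_1(Y)$ in $\pi_1(B)$ is open. Replacing $B$ by the corresponding cover, we may assume that $\pi_1(Y)\to\pi_1(B)$ is surjective. This only rescales $c_1(f)$.

Let $\mathcal G=Rg_*R\Psi\,\overline{\mathbf Q}_\ell$, where $R\Psi$ denotes nearby cycles. A character $\chi$ of $\pi_1(B)$ of finite order gives local systems $\mathcal L_\chi$ on $B$ and on $\mathcal Y$. By the projection formula,
$$H^*(\mathcal Y_{\bar K},\mathcal L_\chi)=H^*(B,\mathcal G\otimes\mathcal L_\chi)$$
as modules over $H^*(B)$.

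Let $B^\circ\subset B$ be a dense open subset on which $\mathcal H^1\mathcal G$ is lisse. The group $H^0(B^\circ,\mathcal H^1\mathcal G\otimes\mathcal L_\chi)$ is nonzero only if $\chi^{-1}$ occurs in the monodromy representation of this sheaf. This happens for finitely many $\chi$. Choose a large prime $r$, invertible in $k$, and a surjection $\pi_1(B)\to\mathbf Z/r$ none of whose nontrivial characters is among them.

Let $B'\to B$ and $\mathcal Y'\to\mathcal Y$ be the associated connected covers, and let $\sigma$ generate their Galois group. Put
$$M=(1-\sigma^*)H^1(\mathcal Y'_{\bar K})=\bigoplus_{\chi\neq1}H^1(B,\mathcal G\otimes\mathcal L_\chi).$$
Every class in $M$ restricts to zero in the stalk at a point $x\in B^\circ$. Cup product with the class of $x$ factors through restriction to that stalk. Hence $c_1(f)\cup M=0$.

Next, $c_1(f)$ is nonzero on $\mathcal Y'_{\bar K}$, since $f\cdot H^{n-1}>0$. Poincaré duality on $B'$ then shows that $H^1(B')\to H^1(\mathcal Y'_{\bar K})$ is injective. As $B$ has genus at least two, $\sigma$ acts nontrivially on $H^1(B')$. Hence $M\neq0$.

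Let $A$ be the image of $1-\sigma$ acting on the Albanese variety of $\mathcal Y'_K$. Let $a$ be the Albanese morphism followed by $1-\sigma$. Then $a^*H^1(A_{\bar K})=M$, and the lemma follows. $\square$

For $a,b\in\operatorname{Pic}(Y)_{\mathbf Q}$, put $(a,b)=a\cdot b\cdot H^{n-2}$.

**Lemma 7.2.** *If $(a,H)=0$, then $(a,a)\leq0$. If moreover $(a,a)=0$, then $a\cdot b_1\cdots b_{n-1}=0$ for all $b_1,\dots,b_{n-1}\in\operatorname{Pic}(Y)$.*

*Proof.* Let $Y_i$ be the components of $Y$, and put $v_i=\mathcal O_{\mathcal Y}(Y_i)|_Y$. On $Y_j$ with $j\neq i$, this is the divisor $Y_i\cap Y_j$. On $Y_i$, it is $-\sum_{j\neq i}Y_i\cap Y_j$. Summing over the components gives $v_i\cdot b_1\cdots b_{n-1}=0$. So we may add any rational combination of the $v_i$ to $a$.

The matrix $(v_i\cdot H^{n-1}\cdot Y_j)$ is, up to sign, the Laplacian of a connected weighted graph. Its image consists of the vectors with sum zero. We may therefore arrange that $a\cdot H^{n-1}\cdot Y_j=0$ for every $j$.

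The Hodge index theorem for divisors now gives $a^2\cdot H^{n-2}\cdot Y_j\leq0$, with equality only if $a|_{Y_j}$ is numerically trivial. Summing over $j$ proves the lemma. $\square$

We now prove the theorem. Pass to a connected étale cover dominating the covers of Lemma 7.1 for all $e$. We obtain nonconstant morphisms $a_e:\mathcal Y_K\to A_e$. Pull back an ample bundle from $A_e$, and extend it to a line bundle $\eta_e$ on the regular scheme $\mathcal Y$.

Since $H^2(A_{e,\bar K})=\bigwedge^2H^1(A_{e,\bar K})$, Lemma 7.1 gives $(\eta_e,f_e)=0$. We also have
$$(f_e,f_e)=0,\qquad(\eta_e,\eta_e)\geq0,\qquad(f_e,H)>0,\qquad(\eta_e,H)>0 .$$
Put $c_e=(\eta_e,H)/(f_e,H)>0$. The class $\eta_e-c_ef_e$ is orthogonal to $H$ and has nonnegative square. By Lemma 7.2, $\eta_e$ and $c_ef_e$ have the same intersection numbers on $Y$.

In particular $(\eta_e,\eta_e)=0$, so the image of $a_e$ is a curve $C_e$. Moreover, for $|I|\leq n$,
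$$H^{n-|I|}\cdot\prod_{e\in I}f_e>0\quad\Longleftrightarrow\quad H^{n-|I|}\cdot\prod_{e\in I}\eta_e>0 .$$
The left side says that $I\in\mathcal I(Y)$. The right side, computed on the generic fibre, says that $\mathcal Y_K\to\prod_{e\in I}C_e$ is surjective. For $|I|>n$ neither map is surjective.

Choose a nonconstant function $x_e\in K(C_e)\subset K(\mathcal Y_K)$ for each $e$. These functions represent $\mathcal I(Y)$ algebraically over $K$. $\square$

## 8. Example 1: A threefold which no alteration makes smoothable

**Theorem 8.1.** *Over every algebraically closed field there is a semistable log threefold without triple points which is dominated by no degeneration, in any characteristic.*

*Proof.* Let $y_1,\dots,y_5$ be general linear forms on $k^3$. Let $E$ be the set of pairs $ij$ with $1\leq i<j\leq5$, and put $x_{ij}=y_i-y_j$. Any two of these forms are independent, and the dependent triples are exactly the ten triangles $\{ij,jl,il\}$. This is the Desargues configuration.

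Declaring the one triangle $\Delta=\{12,23,13\}$ to be independent gives the *non-Desargues matroid*. By Lindström's theorem [Li], it is not algebraic over any field. By Theorem 6.2, it suffices to realize it as $\mathcal I(Y)$, using curves of genus at least two.

**Step 1.** Compactify $k^3$ to $\mathbf P^3$, with plane at infinity $x_0=0$, and let $\ell_e=\{x_0=x_e=0\}$. The three lines indexed by $\Delta$ meet at a point $P$ which lies on none of the others. The exceptional plane of $\operatorname{Bl}_P\mathbf P^3$ has coordinates $(x_0:x_{12}:x_{23})$.

Take a second projective space $\mathbf P'$ with independent coordinates $(x_0:x_{12}:x_{23}:x_{13})$. Identify its plane $x_{13}=x_{12}+x_{23}$ with the exceptional plane. The union
$$\operatorname{Bl}_P\mathbf P^3\cup\mathbf P'$$
is projective, and the two normal bundles of its double plane are $\mathcal O(-1)$ and $\mathcal O(1)$.

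For $e\in\Delta$, let $\ell'_e=\{x_0=x_e=0\}\subset\mathbf P'$. This line and the strict transform of $\ell_e$ meet the double plane transversally, at the same point. The pairwise intersections of the $\ell'_e$ lie off the double plane.

Blow up all remaining points where two of the lines in the same component meet. Then blow up the strict transforms of the curves $\ell_e$ $(e\notin\Delta)$ and $\ell_e\cup\ell'_e$ $(e\in\Delta)$, which are now disjoint. The result is a projective variety
$$S=V\cup_DV'$$
with two smooth components. The surface $D$ is the plane blown up in three points. Since the centres are transverse to the double plane, the normal bundles of $D$ are the pull-backs of $\mathcal O(-1)$ and $\mathcal O(1)$. So $S$ is $d$-semistable.

The functions $x_e/x_0$ are morphisms from $V$ to $\mathbf P^1$ for all $e$, and from $V'$ to $\mathbf P^1$ for $e\in\Delta$. For $e\in\Delta$ the two morphisms agree on $D$. For $e\notin\Delta$ the morphism on $V$ sends $D$ to $\infty$, and we extend it by the constant $\infty$ on $V'$. We obtain morphisms $\varphi_e:S\to\mathbf P^1$.

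The component $V$ contributes to $\mathcal I(S)$ the independent sets of the Desargues configuration. The component $V'$ contributes the subsets of $\Delta$. Hence $\mathcal I(S)$ is the non-Desargues matroid.

**Step 2.** Let $T$ be one of $V,V',D$, and let $I\subset E$. We claim that $(\varphi_e)_{e\in I}:T\to(\mathbf P^1)^I$ is either not surjective or smooth over $\mathbf A^I$.

Indeed, the translations of the first copy of $k^3$ act on $V$ and on $D$, and those of the second copy act on $V'$. If the map is surjective, it is equivariant for a surjective linear map from the translation group onto $k^I$. Its differential is then surjective at every point over $\mathbf A^I$.

For each $e$, choose a cyclic cover $B_e\to\mathbf P^1$ of prime degree invertible in $k$. Let it be branched at general points of $\mathbf A^1$, numerous enough that its genus is at least two. By the claim, the inverse images of all the branch points, together with $D$, form a simple normal crossing divisor on each of $V$ and $V'$. Put
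$$Y=S\times_{(\mathbf P^1)^E}\prod_{e\in E}B_e .$$
The inverse images of $V$, $V'$ and $D$ in $Y$ are smooth, and the normal bundles of the double locus are pulled back from $S$. Thus $Y$ is projective and $d$-semistable, and has no triple points.

The inverse image of $V$ is connected, because the covers have distinct branch divisors. Every other component meets it, so $Y$ is connected. Finally, $\mathcal I(Y)=\mathcal I(S)$, since $Y\to S$ and the $B_e\to\mathbf P^1$ are finite and surjective. $\square$

## 9. Example 2: A special fibre confined to mixed characteristic

One could still hope that the obstruction disappears for log varieties which are already special fibres over a $p$-adic ring. It does not.

**Theorem 9.1.** *For every prime $p$ there are a finite extension $K/\mathbf Q_p$ and a projective strictly semistable scheme $\mathcal X$ over $\mathcal O_K$, with geometrically connected generic fibre, whose geometric special fibre is dominated by no degeneration in characteristic $p$.*

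*Proof.* Cartwright and Varghese [CV, Theorem 1] show that every cofinite set of characteristics containing $0$ is both the linear and the algebraic characteristic set of some matroid. In particular, there is a matroid $\mathsf M$ on a finite set $E$ which is linear in characteristic zero and is not algebraic in characteristic $p$.

By the Nullstellensatz, $\mathsf M$ is represented by a linear subspace $\Lambda\subset\overline{\mathbf Q}_p^{\,E}$. Thus $I$ is independent exactly when $\Lambda\to\mathbf A^I$ is surjective.

Let $B$ be a smooth projective curve over $\mathbf Z_p$ with geometrically connected fibres of genus at least two. For example, take a Fermat curve of degree at least four and prime to $p$. Choose a finite morphism $B_{\mathbf Q_p}\to\mathbf P^1$.

Let $S$ be an irreducible component of the inverse image in $B^E_{\overline{\mathbf Q}_p}$ of the closure of $\Lambda$ in $(\mathbf P^1)^E$. The map $B^E\to(\mathbf P^1)^E$ on generic fibres is finite and flat, so $S$ maps onto that closure. Hence $S\to B^I_{\overline{\mathbf Q}_p}$ is surjective exactly when $I$ is independent.

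The variety $S$ is defined over a finite extension $K$ of $\mathbf Q_p$. Apply [dJ, Theorem 6.5] to its closure in $B^E_{\mathcal O_K}$. After enlarging $K$, we obtain a projective strictly semistable scheme $\mathcal X$ with geometrically connected generic fibre, and a morphism $\mathcal X\to B^E_{\mathcal O_K}$ whose generic image is $S$.

The image of $\mathcal X$ in $B^I_{\mathcal O_K}$ is integral and is flat and proper over $\mathcal O_K$. Its two fibres therefore have the same dimension. Consequently the geometric special fibre $Y$ of $\mathcal X$ has $\mathcal I(Y)$ equal to the family of independent sets of $\mathsf M$. Theorem 6.2 gives the conclusion. $\square$

The special fibre of any alteration of $\mathcal X$ dominates $Y$. So no such special fibre has a proper algebraic smoothing in characteristic $p$. Alterations followed by log smooth deformation cannot, in general, reduce the $p$-adic weight–monodromy conjecture to the theorem of Deligne and Ito.
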